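\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ha}[1]{\langle#1\rangle}
\def\A{\mathbb A}
\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\kk{\Bbbk}
\def\g{\mathfrak g}
\def\Dgt{\mathfrak D}
\def\Db{\mathbf D}
\def\Lb{\mathbf L}
\def\Ub{\mathbf U}
\def\Fc{\mathcal F}
\def\la{\lambda}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\hgt{\operatorname{ht}}

\begin{document}

\title[Quantum groups as Weyl invariant Laurent polynomials]{Quantum groups as algebras of Weyl invariant Laurent polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every semisimple Lie algebra the cluster embedding identifies the Drinfeld double of $U_q(\mathfrak b)$ with the Weyl group invariants in the quantum cluster algebra $\Lb$ of the punctured disk with two marked points. This was conjectured by Schrader and Shapiro in type $A$ and by Goncharov and Shen in general, and proved by Shen in the simply-laced case. Our result holds over every integral domain and for every value of $q$, and it requires Laurentness in a single chart only. We also show that $\Lb$ is free of rank $|W|$ over the double, and we describe the invariants for a disk with several punctures in terms of the $R$-matrix.
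\end{abstract}

\maketitle

\section*{Introduction}

The smallest case of our problem comes from Faddeev's realization~\cite{Fad99} of $U_q(\mathfrak{sl}_2)$. Take the quantum torus on generators $X_i$, $i\in\Z/4\Z$, in which $X_iX_{i+1}=q^{-2}X_{i+1}X_i$ and $X_i$ commutes with $X_{i+2}$. The Drinfeld double of the Borel subalgebra embeds into it by
\begin{equation}\label{rank-one}
\begin{aligned}
E&\mapsto X_1(1+qX_2), &\qquad K&\mapsto q^2X_1X_2X_3,\\
F&\mapsto X_3(1+qX_4), & K'&\mapsto q^2X_3X_4X_1.
\end{aligned}
\end{equation}
These four elements are fixed by the birational involution
$$
X_1\mapsto X_1\frac{1+qX_2}{1+qX_4^{-1}},\quad X_2\mapsto X_4^{-1},\quad
X_3\mapsto X_3\frac{1+qX_4}{1+qX_2^{-1}},\quad X_4\mapsto X_2^{-1}.
$$
Conversely, every Laurent polynomial fixed by this involution lies in the double. We prove the corresponding statement for an arbitrary semisimple Lie algebra $\g$.

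Schrader and Shapiro~\cite[Theorem 4.4]{SS19} extended~\eqref{rank-one} to $\mathfrak{sl}_{n+1}$. They embedded the double $\Dgt$ into the algebra $\Lb$ of universally Laurent elements attached to framed local systems on a punctured disk with two marked points. The Weyl group $W$ acts on $\Lb$ by cluster transformations~\cite{GS18,IIO21,GS19}, and they conjectured that the image is $\Lb^W$ \cite[Conjecture 4.13]{SS19}. Ip~\cite{Ip18} found embeddings into quantum tori in all types. Goncharov and Shen~\cite{GS19} constructed a homomorphism $\iota\colon\Dgt\to\Lb^W$ for every semisimple $\g$, and conjectured that it identifies $U_q(\g)$ with a central quotient of $\Lb^W$.

Shen treated the classical limit in~\cite{She20}. In~\cite{She22} he proved the conjecture in types $A$, $D$, $E$ over $\Z[q^{\pm1/2}]$. His approach rests on the quantum theta bases that Davison and Mandel~\cite{DM21} constructed for skew-symmetric seeds. Recently Ip and Tan~\cite{IT26} made the inverse of Shen's isomorphism explicit in type $A$. To our knowledge, types $B$, $C$, $F$, $G$ have remained open.

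Our main result, Theorem~\ref{thm-main}, proves the conjecture in all types and strengthens it in two ways. First, the coefficients may lie in any integral domain $\kk$, and $q^{1/2}$ may be any unit of $\kk$. All roots of unity and all characteristics are thus allowed. Here both the universally Laurent algebra and its invariants are formed \emph{after} specialization, so this is not a formal consequence of an isomorphism over $\Z[q^{\pm1/2}]$. Second, universal Laurentness need not be assumed. If $T_\kk$ is the quantum torus of one standard chart and $\Fc_\kk$ is its skew field, then
$$
\Db_\kk\;\simeq\;\Lb_\kk^W\;=\;T_\kk\cap\Fc_\kk^W,
$$
where $\Db_\kk$ is the De Concini--Procesi form of the double.

In Theorem~\ref{thm-free} we determine the whole of $\Lb_\kk$. It is the intersection of the tori $w(T_\kk)$, $w\in W$, and it is a free $\Db_\kk$-module on $|W|$ explicit monomials. In particular it commutes with specialization. Theorem~\ref{thm-R} treats a disk with $m$ punctures for generic $q$. There the invariants are the elements of $\Dgt^{\otimes m}$ with matching degrees that stay finite under conjugation by the quasi $R$-matrix in any two adjacent factors. We do not address other surfaces.

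The proof of the main theorem uses no theta functions. We write each simple reflection, in several ways, as a conjugate of a linear reflection. Each way gives a linear inequality on the lowest exponent of an invariant Laurent polynomial. The lattice points satisfying all the inequalities are exactly as numerous as the PBW monomials. The inequalities themselves are familiar. In type $A$ they are the rhombus inequalities, which Schrader and Shapiro used to prove injectivity, and in general they are those of the tropicalized potential of~\cite{GS15}. Tropical points also parametrize Shen's basis~\cite{She22}. What we add is a direct derivation of the inequalities from invariance, valid for any coefficients.

Sections~\ref{sect-cluster}--\ref{sect-qgroups} fix conventions and state the results we take from the literature. Section~\ref{sect-refl} studies the simple reflections. The three theorems are proved in Sections~\ref{sect-image}, \ref{sect-L} and~\ref{sect-R}, and Section~\ref{sect-example} returns to rank one.

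\section{Quantum cluster algebras}\label{sect-cluster}

Put $\A=\Z[q^{\pm1/2}]$ and $\K=\mathbb Q(q^{1/2})$. Throughout, $\kk$ is an integral domain with a chosen unit $q^{1/2}$.

Following~\cite{FG09}, a \emph{seed} is a lattice $\La$ with a basis $\{e_u\}$ indexed by \emph{vertices} and a skew form $\ha{\cdot,\cdot}$ with values in $\frac12\Z$. Each vertex is frozen or mutable and has a multiplier $d_u\in\Z_{>0}$, with $\ha{\La,e_u}\subset d_u\Z$ for mutable $u$. We write $v=\sum v_ue_u$. The quantum torus $T_\kk$ has a $\kk$-basis $X_v$, $v\in\La$, with
$$
X_vX_{v'}=q^{-\ha{v,v'}}X_{v+v'}.
$$
Its skew field is denoted $\Fc_\kk$. An isometry $M$ of $\La$ acts by $X_v\mapsto X_{Mv}$.

Suppose that $\la\ne0$ and $\ha{\La,\la}\subset d\Z$. Define an automorphism $[\la]=[\la]_d$ of $\Fc_\kk$ as follows, where $a=\ha{v,\la}/d$:
$$
[\la]X_v=\begin{cases}
X_v\prod_{s=1}^{a}\bigl(1+q^{d(2s-1)}X_\la\bigr)&\text{if }a\ge0,\\[2pt]
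X_v\prod_{s=1}^{-a}\bigl(1+q^{d(1-2s)}X_\la\bigr)^{-1}&\text{if }a\le0.
\end{cases}
$$
Over $\K$ this is conjugation by $\Psi^{q^d}(X_\la)$, where $\Psi^q(x)=\prod_{s\ge1}(1+q^{2s-1}x)^{-1}$. The definition gives
\begin{equation}\label{inversion}
M[\la]M^{-1}=[M\la],\qquad [\la][-\la]=\tau_\la,\qquad\text{where }\ \tau_\la(v)=v+\tfrac1d\ha{v,\la}\la.
\end{equation}
Moreover, $[\la]$ and $[\mu]$ commute if $\ha{\la,\mu}=0$.

Mutation at $u$ replaces $e_u$ by $e'_u=-e_u$, and each other $e_z$ by
$$
e'_z=e_z+\max\{0,\ha{e_u,e_z}/d_u\}\,e_u.
$$
The new cluster variables are $[e_u]X_{e'_z}$, with $d=d_u$. Successive mutations at basis vectors $\la_1,\dots,\la_s$ therefore produce the \emph{cluster torus} $[\la_1]\cdots[\la_s]T_\kk$. The algebra $\Lb_\kk$ of \emph{universally Laurent} elements is the intersection of all cluster tori.

Fix a translation invariant total order $\prec$ on $\La$. Then $\Fc_\kk$ embeds into the Malcev--Neumann skew field of series $\sum c_vX_v$ with well-ordered support and $c_v\in\operatorname{Frac}\kk$. For $\la\succ0$ we have
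\begin{equation}\label{lowest}
[\la]^{\pm1}X_v\in X_v\bigl(1+X_\la\,\kk[[X_\la]]\bigr).
\end{equation}
So $[\la]^{\pm1}$ acts on series term by term and preserves the lowest term.

\begin{lemma}\label{lem-series}
Let $g$ be a word in isometries and automorphisms $[\la]^{\pm1}$, and let $f\in T_\kk$.
\begin{enumerate}
\item[(a)] The series $g(f)$ has coefficients in $\kk$, and its formation commutes with the specialization $\A\to\kk$.
\item[(b)] Let $t$ be a primitive vector in the kernel of the form. If $(1-X_t)g(f)\in T_\kk$, then $g(f)\in T_\kk$.
\item[(c)] Let $\xi\colon\La\to\Z$ be linear, and let $g$ be a product of factors $[\la]^{\pm1}$ with $\xi(\la)=0$. Then $g$ takes a $\xi$-homogeneous element of $T_\kk$ to a homogeneous series of the same degree. Suppose also that $g(f)=g'(f')$, where $f'\in T_\kk$ and $g'$ is a product of factors $[\la]^{\pm1}$ with $\xi(\la)>0$. Then $g(f)\in T_\kk$.
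\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{inversion} we can write $g=[\la_1]^{\pm1}\cdots[\la_s]^{\pm1}M$ with all $\la_j\succ0$, independently of $\kk$. Part (a) then follows from~\eqref{lowest}. We also see that $g(f)$ is supported on $\operatorname{supp}(Mf)+\sum\Z_{\ge0}\la_j$.

For (b), let $\prec$ refine a total order on $\La/\Z t$. Factors with $\la_j\in\Z t$ are trivial, and the other $\la_j$ are positive in $\La/\Z t$. Hence $g(f)$ has finitely many terms in each coset of $\Z t$. Multiplication by $1-X_t$ is injective and preserves cosets, so only finitely many cosets occur.

The first claim of (c) holds because $\tau_\la$ preserves $\xi$ when $\xi(\la)=0$. For the second, choose $\prec$ so that $\xi(v)>0$ implies $v\succ0$. Then $g(f)$ involves finitely many degrees, while $g'(f')$ has finitely many terms in each degree.
\end{proof}

By (a), an identity between such words that holds over $\K$ holds over every $\kk$. This applies to the pentagon identity
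\begin{equation}\label{pentagon}
[\mu][\la]=[\la][\la+\mu][\mu]\qquad\text{if }\ha{\la,\mu}=d.
\end{equation}
Part (a) also shows that an element of $\Lb_\K$ with coefficients in $\A$ in one cluster torus belongs to $\Lb_\A$, and that specialization maps $\Lb_\A$ to $\Lb_\kk$.

\section{Quantum character varieties}\label{sect-conf}

Let $\g$ be a complex semisimple Lie algebra with simple roots $\alpha_1,\dots,\alpha_n$, root lattice $Q$ and weight lattice $P$. Let $w_0\in W$ be the longest element and $N$ its length. We normalize the invariant form so that short roots have square length $2$, and set
$$
d_i=\tfrac12(\alpha_i,\alpha_i),\qquad q_i=q^{d_i},\qquad a_{ij}=(\alpha_i,\alpha_j)/d_i,\qquad \alpha_{i^*}=-w_0\alpha_i.
$$

Goncharov and Shen~\cite{GS19} attach a seed to a triangle with a chosen corner, the \emph{apex}, and a reduced word $(i_1,\dots,i_N)$ for $w_0$; see also~\cite[Section 3.2]{Ip20}. Draw an arc cutting off the apex and mark on it consecutive points $1,\dots,N$, called \emph{letters}. The letter $l$ has color $i_l$ and carries the positive root $\beta_l=s_{i_1}\cdots s_{i_{l-1}}\alpha_{i_l}$. The letters of color $i$ cut the arc into intervals. These intervals are the vertices of the $i$-th \emph{row}, and they have multiplier $d_i$.

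Let $l$ have color $i$. Denote by $l^-$ and $l^+$ the intervals of row $i$ just before and just after $l$. For $j\ne i$, denote by $l^j$ the interval of row $j$ containing $l$. If $\beta_l$ is simple, there is one more vertex $l^\circ$, with multiplier $d_i$. The ends of the rows lie on the two sides through the apex, the $n$ vertices $l^\circ$ lie on the third side, and the other vertices are \emph{interior}. The letter $l$ contributes the following values to the skew form:
\begin{equation}\label{elementary}
\begin{gathered}
\ha{e_{l^-},e_{l^+}}=\ha{e_{l^+},e_{l^\circ}}=\ha{e_{l^\circ},e_{l^-}}=d_i,\\
\ha{e_{l^+},e_{l^j}}=\ha{e_{l^j},e_{l^-}}=-\tfrac12(\alpha_i,\alpha_j).
\end{gathered}
\end{equation}
The form is the sum of these contributions and of certain pairings among the vertices $l^\circ$, which we shall not need. Terms involving a nonexistent $l^\circ$ are always omitted.

Now take a disk with a puncture $p$ and boundary marked points $x_1,x_2$. The \emph{inner edges} $px_1$ and $px_2$ divide it into a left and a right triangle. Fix a reduced word for each. Given apexes $y,z\in\{p,x_1,x_2\}$ for the left and right triangles, let $\Sigma_{y,z}$ be the amalgamated seed: vertices on the inner edges are identified in pairs, and the forms are added. Only the $2n$ vertices on the boundary of the disk are frozen.

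If $y=z$, the two arcs join into one with $2N$ letters. For $x_1$ it passes through the left triangle, the edge $px_1$ and the right triangle, in this order. For $x_2$ it passes through the right triangle, $px_2$ and the left triangle. For $p$ it closes into a circle, and each row becomes a cycle of length at least two. From now on $\La$ and $T_\kk$ refer to $\Sigma_{p,p}$.

\begin{theorem}[Goncharov--Shen \cite{GS19}]\label{thm-GS}\leavevmode
\begin{enumerate}
\item[(i)] A change of apex or reduced word in a triangle is realized by mutations at interior vertices of that triangle. Thus all $\Sigma_{y,z}$ give cluster tori in one skew field.
\item[(ii)] The group $W$ acts on $\Fc_\K$ by cluster transformations. If $u_1,\dots,u_m$ is the $i$-th row of $\Sigma_{p,p}$ in cyclic order, then $s_i$ consists of mutations at $u_1,\dots,u_{m-1}$, the transposition of $u_{m-1}$ and $u_m$, and mutations at $u_{m-1},\dots,u_1$.
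\end{enumerate}
\end{theorem}

By Lemma~\ref{lem-series}(a), the same formulas define an action of $W$ on $\Fc_\kk$.

We use two gradings. The \emph{degree} $\deg v$ is the sum of the coordinates of $v$ at the frozen vertices. The \emph{edge degree} $\eps(v)\in\Z^{2n}$ is the list of its coordinates at the vertices on the inner edges, and $|\eps(v)|$ is their sum. Mutations at interior vertices change neither function. By Lemma~\ref{lem-series}(c), an element of $\Lb_\kk$ therefore has the same homogeneous components in all the seeds $\Sigma_{y,z}$.

\section{Quantum groups}\label{sect-qgroups}

The double $\Dgt$ is the $\K$-algebra generated by $E_i$, $F_i$ and commuting invertible elements $K_i,K'_i$. The relations are the quantum Serre relations for the $E_i$ and for the $F_i$, together with
\begin{gather*}
K_iE_j=q_i^{a_{ij}}E_jK_i,\qquad K_iF_j=q_i^{-a_{ij}}F_jK_i,\\
K'_iE_j=q_i^{-a_{ij}}E_jK'_i,\qquad K'_iF_j=q_i^{a_{ij}}F_jK'_i,\\
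[E_i,F_j]=\delta_{ij}(q_i-q_i^{-1})(K'_i-K_i).
\end{gather*}
Our $E_i,F_i$ differ from those of~\cite{SS19} by a factor $\sqrt{-1}$. The quotient by the relations $K_iK'_i=1$ is $U_q(\g)$.

The subalgebra generated by the $E_i$ is Lusztig's algebra $\mathbf f$, with $E_i=(q_i-q_i^{-1})\theta_i$. Let $\Ub^+\subset\mathbf f$ be the $\A$-lattice dual to the divided power form under Lusztig's pairing. It has a basis of ordered monomials in rescaled root vectors $E_\beta$, see~\cite[Chapters 38, 41]{Lus93}. Define $\Ub^-$ likewise from the $F_i$. The De Concini--Procesi form~\cite{DP93} of the double is
$$
\Db=\Ub^+\otimes\Ub^-\otimes\A[K_i^{\pm1},K_i'^{\pm1}]\subset\Dgt,\qquad \Db_\kk=\Db\otimes_\A\kk.
$$

In $\Sigma_{x_1,x_1}$ or $\Sigma_{x_2,x_2}$, let $b_l$ be the sum of the basis vectors of row $i_l$ that precede the letter $l$. Let $\kappa_i$ be the sum of all basis vectors of row $i$.

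\begin{theorem}[\cite{GS19}; see also \cite{SS19,Ip18}]\label{thm-iota}
There is a homomorphism $\iota\colon\Dgt\to\Lb_\K^W$ such that, in the seed $\Sigma_{x_1,x_1}$,
$$
\iota(E_i)=\sum_{l\,:\,i_l=i}X_{b_l},\qquad \iota(K_i)=X_{\kappa_i}.
$$
In the seed $\Sigma_{x_2,x_2}$ the same formulas give $\iota(F_{i^*})$ and $\iota(K'_{i^*})$.
\end{theorem}

Thus $\iota(E_i)$ and $\iota(F_i)$ have degree $1$, and the edge degrees of their terms lie in $\Z_{\ge0}^{2n}$. The elements $\iota(K_i),\iota(K'_i)$ have degree $2$, and their edge degrees form the standard basis of $\Z^{2n}$. We write $K^\gamma$ for the monomial in the $K_i,K'_i$ of edge degree $\gamma$.

The vectors $b_l$ are linearly independent, and~\eqref{elementary} gives $\ha{b_l,b_{l'}}=\frac12(\alpha_{i_l},\alpha_{i_{l'}})$ for $l<l'$. Hence for each $s\le2N$ the assignment
$$
E_i\mapsto\sum_{l\le s,\ i_l=i}X_{b_l}
$$
is the \emph{Feigin homomorphism} of the word $(i_1,\dots,i_s)$. By~\cite{Ber96}, the coefficient of $X_{c_1b_1+\dots+c_sb_s}$ in the image of $x\in\mathbf f$ is, up to a unit of $\A$, the pairing of $x$ with $\theta_{i_1}^{(c_1)}\cdots\theta_{i_s}^{(c_s)}$. For a reduced word of $w_0$ these monomials span the divided power form over $\A$, see~\cite{Kas93} and~\cite[Section 10]{Lit98}. We obtain the following known fact.

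\begin{lemma}\label{lem-Feigin}
A Feigin homomorphism maps $\Ub^+$ to polynomials with coefficients in $\A$. For a reduced word of $w_0$, the induced map on $\Ub^+\otimes_\A\kk$ is injective for every $\kk$. The same holds for $\Ub^-$.
\end{lemma}

\section{Simple reflections at the puncture}\label{sect-refl}

For each of the $2N$ letters $l$ of $\Sigma_{p,p}$, of color $i=i_l$, define a linear function on $\La$ by
\begin{equation}\label{chi}
\chi_l(v)=v_{l^\circ}-v_{l^-}-v_{l^+}-\sum_{j\ne i}a_{ij}v_{l^j}.
\end{equation}
For the quiver of~\cite{SS19} these are, up to sign, the rhombus numbers in the proof of \cite[Proposition 4.11]{SS19}.

\begin{lemma}\label{lem-form}
If $u$ is the interval of row $i$ from the letter $l$ to the letter $l'$, then $\ha{v,e_u}=d_i\bigl(\chi_{l'}(v)-\chi_l(v)\bigr)$ for all $v\in\La$.
\end{lemma}

\begin{proof}
Take $v=e_z$. If $z$ is frozen or lies in row $i$, the claim is read off from~\eqref{elementary}. Let $z$ be the interval of a row $j\ne i$ from the letter $h$ to the letter $h'$. In terms of indicator functions,
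$$
\ha{e_z,e_u}=-\tfrac12d_ia_{ij}\bigl(\mathbf 1_z(l')-\mathbf 1_z(l)+\mathbf 1_u(h)-\mathbf 1_u(h')\bigr).
$$
The set $u\cap z$ has as many left as right endpoints, so $\mathbf 1_z(l)+\mathbf 1_u(h)=\mathbf 1_z(l')+\mathbf 1_u(h')$. Hence $\ha{e_z,e_u}=-d_ia_{ij}(\mathbf 1_z(l')-\mathbf 1_z(l))$, as claimed.
\end{proof}

Let $t_i$ be the sum of the basis vectors of row $i$. By the lemma it lies in the kernel of the form, and by~\eqref{chi} we have $\chi_l(t_j)=-a_{i_lj}$.

Given a letter $l$ of color $i$, list the basis vectors of row $i$ in cyclic order as $e_1,\dots,e_m$, starting from $e_1=e_{l^+}$. Put $y_c=e_1+\dots+e_c$ and, with $d=d_i$,
$$
\Phi_l=[y_1][y_2]\cdots[y_{m-1}],\qquad \rho_l(v)=v+\chi_l(v)\,t_i.
$$
The map $\rho_l$ is an involutive isometry.

\begin{prop}\label{prop-refl}
For every letter $l$ of color $i$ we have $s_i=\Phi_l\rho_l\Phi_l^{-1}$.
\end{prop}

\begin{proof}
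In this proof we number the letters of color $i$ by $\Z/m\Z$, so that $l=1$ and $e_c$ runs from the letter $c$ to the letter $c+1$. Write $t=t_i$. Then
\begin{equation}\label{cycle}
\chi_a(e_c)=-\delta_{a,c}-\delta_{a,c+1},\qquad \ha{y_c,v}=d\bigl(\chi_1(v)-\chi_{c+1}(v)\bigr).
\end{equation}

\emph{Step 1.} We compute the transformation of Theorem~\ref{thm-GS}(ii) with $u_1=l^+$. A mutation at the basis vector $y_c$ sends each other basis vector $v$ to
\begin{equation}\label{step}
v+\max\{0,\chi_1(v)-\chi_{c+1}(v)\}\,y_c.
\end{equation}
By induction, the $c$-th mutation is at $y_c$. For $c<m-1$ it leaves the vertices $u_1,\dots,u_m$ with the vectors $e_2,\dots,e_c,-y_c,y_{c+1},e_{c+2},\dots,e_m$. After the last mutation, $c=m-1$, they carry
$$
e_2,\ \dots,\ e_{m-1},\ e_m-t,\ e_m.
$$
The reflection $\rho_1$ exchanges the last two vectors and fixes the others.

Now let $z$ be a vertex outside row $i$. We have $\chi_1(y_c)=-1$, and $\chi_a(y_c)=0$ for $c+1<a\le m$. So~\eqref{step} replaces the value of $\chi_1$ by $\min\{\chi_1,\chi_{c+1}\}$ and keeps the values of $\chi_{c+2},\dots,\chi_m$. The final vector at $z$ therefore has $\chi_1=\min_a\chi_a(e_z)$.

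This minimum is zero. Indeed, all $\chi_a(e_z)$ are nonnegative. If $z$ is frozen, at most one of them is nonzero, and $m\ge2$. If $z$ lies in a row $j$ with $a_{ij}=0$, all of them vanish. If $a_{ij}\neq0$, each reduced word of $w_0$ contains the subword $(i,j)$. The cyclic word then contains $(i,j,i,j)$, so some letter of color $i$ lies outside the interval $z$.

Thus $\rho_1$ transposes $u_{m-1}$ and $u_m$ in the final basis and fixes all other vertices. The cluster transformation is therefore $\Phi_1\rho_1\Phi_1^{-1}$.

\emph{Step 2.} The starting point is immaterial by~\cite[Section 7]{GS18}; we include a proof. It suffices to compare the letters $1$ and $2$. Put $y'_c=y_c-e_1$ and $G=[y'_2]\cdots[y'_{m-1}]$, so that $\Phi_2=G\,[t-e_1]$. For $2\le c\le m-1$, formula~\eqref{cycle} gives
$$
\ha{e_1,y'_c}=d,\qquad \chi_1(y'_c)=0,\qquad \ha{y'_c,y_{c'}}=0\quad(c<c'\le m-1).
$$
Hence $\rho_1$ commutes with $G$, and~\eqref{pentagon} yields $G[e_1]=\Phi_1G$. By~\eqref{inversion},
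\begin{align*}
G^{-1}\Phi_1\rho_1\Phi_1^{-1}G&=[e_1]\rho_1[e_1]^{-1}=[e_1][e_1-t]^{-1}\rho_1,\\
G^{-1}\Phi_2\rho_2\Phi_2^{-1}G&=[t-e_1]\rho_2[t-e_1]^{-1}=[t-e_1][-e_1]^{-1}\rho_2.
\end{align*}
The brackets on the right commute, so the two lines agree if $\tau_{e_1}\rho_1=\tau_{e_1-t}\rho_2$. Both of these maps send $v$ to $v+\chi_1(v)t+(\chi_2(v)-\chi_1(v))e_1$.
\end{proof}

\begin{cor}\label{cor-Laurent}
If $f$ and $s_if$ lie in $T_\kk$, then $\Phi_l^{-1}f\in T_\kk$ for every letter $l$ of color $i$.
\end{cor}

\begin{proof}
We have
$$
\Phi_l^{-1}f=(\rho_l\Phi_l\rho_l)^{-1}(\rho_ls_if),\qquad \rho_l\Phi_l\rho_l=[y_1-t_i]\cdots[y_{m-1}-t_i].
$$
The function $\xi(v)=v_{l^+}$ equals $1$ on each $y_c$ and $0$ on each $y_c-t_i$. Now apply Lemma~\ref{lem-series}(c).
\end{proof}

\section{The image of the embedding}\label{sect-image}

\begin{theorem}\label{thm-main}
Let $\g$ be any semisimple Lie algebra. Then $\iota(\Db)\subset\Lb_\A$. For every integral domain $\kk$ and every unit $q^{1/2}\in\kk$, the induced map is an isomorphism of algebras
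$$
\iota\colon\Db_\kk\ \xrightarrow{\ \sim\ }\ \Lb_\kk^W=T_\kk\cap\Fc_\kk^W.
$$
\end{theorem}

\begin{cor}
The quotient of $\Lb_\kk^W$ by the relations $\iota(K_iK'_i)=1$ is the De Concini--Procesi form of $U_q(\g)$ over $\kk$.
\end{cor}

\begin{remark}
The last equality in the theorem depends on the chart. In rank one, $E$ becomes a cluster variable after the mutation at $X_2$. In that chart $E^{-1}$ is an invariant Laurent polynomial outside the double.
\end{remark}

We deduce the theorem from three propositions. The first bounds the space of invariants from below, and the other two bound it from above.

\begin{prop}\label{prop-inj}
We have $\iota(\Db)\subset\Lb_\A^W$. The induced map $\Db_\kk\to\Lb_\kk^W$ is injective for every field $\kk$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem-Feigin}, the images of $\Ub^+$ and $K_i^{\pm1}$ have coefficients in $\A$ in the seed $\Sigma_{x_1,x_1}$. Those of $\Ub^-$ and $K_i'^{\pm1}$ have coefficients in $\A$ in $\Sigma_{x_2,x_2}$. By Lemma~\ref{lem-series}(a), all of them lie in $\Lb_\A^W$ and specialize into $\Lb_\kk^W$.

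The component of $\iota(E_i)$ of edge degree zero is $\sum_{l\le N,\,i_l=i}X_{b_l}$. It involves only frozen and interior vertices of the left triangle. These pair trivially with the interior vertices of the right triangle, so the same formula holds in $\Sigma_{x_1,x_2}$. Taking the component of edge degree zero is multiplicative on elements with nonnegative edge degrees. Hence for $x\in\Ub^+$ this component of $\iota(x)$ is $\phi^+(x)$, where $\phi^+$ is the Feigin homomorphism of the left reduced word.

In the same way, in $\Sigma_{x_1,x_2}$ we obtain on $\Ub^-$ the Feigin homomorphism $\phi^-$ of the right reduced word. The two maps use disjoint sets of variables. So $\phi^+\otimes\phi^-$ is injective over $\kk$ by Lemma~\ref{lem-Feigin}.

Write a nonzero $x\in\Db_\kk$ as $\sum_\gamma x_\gamma K^\gamma$ with $x_\gamma\in\Ub^+\otimes\Ub^-\otimes\kk$. Among the $\gamma$ with $x_\gamma\neq0$, choose one with the smallest sum of entries. The component of $\iota(x)$ of edge degree $\gamma$ is $(\phi^+\otimes\phi^-)(x_\gamma)\,\iota(K^\gamma)$, which is nonzero.
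\end{proof}

Fix a lexicographic order on $\La$ in which all basis vectors are positive.

\begin{prop}\label{prop-ineq}
The lowest exponent $v$ of a nonzero $f\in T_\kk\cap\Fc_\kk^W$ satisfies $\chi_l(v)\ge0$ for all $2N$ letters $l$.
\end{prop}

\begin{proof}
Let $l$ have color $i$, and put $h=\Phi_l^{-1}f$. By Corollary~\ref{cor-Laurent}, $h$ is a Laurent polynomial. By~\eqref{lowest} its lowest exponent is $v$, and by Proposition~\ref{prop-refl} it is fixed by $\rho_l$. Hence $v+\chi_l(v)t_i$ is also an exponent of $h$. Since $t_i\succ0$, this forces $\chi_l(v)\ge0$.
\end{proof}

Each letter of $\Sigma_{p,p}$ keeps the root $\beta_l$ from its own triangle, so every positive root occurs twice.

\begin{prop}\label{prop-count}
The map $v\mapsto(\chi_1(v),\dots,\chi_{2N}(v),\eps(v))$ is an isomorphism $\La\to\Z^{2N}\times\Z^{2n}$, and
\begin{equation}\label{degree}
\deg v=\sum_{l=1}^{2N}\chi_l(v)\hgt\beta_l+2|\eps(v)|.
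\end{equation}
\end{prop}

\begin{proof}
Consider one triangle, with letters $1,\dots,N$. They cut its arc into gaps numbered $0,\dots,N$. Define $\mu_l\in Q$ by letting its $\alpha_j$-coefficient be the coordinate of $v$ at the interval of row $j$ containing the gap $l$. The pair $(\mu_0,\mu_N)$ records $\eps(v)$. Definition~\eqref{chi} says exactly that
\begin{equation}\label{recursion}
\mu_l=s_{i_l}\mu_{l-1}+\bigl(v_{l^\circ}-\chi_l(v)\bigr)\alpha_{i_l}.
\end{equation}
Applying $s_{i_1}\cdots s_{i_l}$ and summing over $l$, we get
\begin{equation}\label{weight}
\sum_{\beta_l\text{ simple}}v_{l^\circ}\beta_l=\sum_{l=1}^N\chi_l(v)\beta_l+\mu_0-w_0\mu_N.
\end{equation}
Taking heights and adding the results for the two triangles gives~\eqref{degree}.

Conversely, prescribe integers $\chi_l$ and elements $\mu_0,\mu_N\in Q$. Each simple root occurs once on the left of~\eqref{weight}, so this equation determines integers $v_{l^\circ}$. The recursion~\eqref{recursion} then determines the remaining coordinates, and by~\eqref{weight} it ends at the prescribed $\mu_N$. Doing this in both triangles proves bijectivity.
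\end{proof}

\begin{example}
In type $B_2$ let $a_{12}=-2$, $a_{21}=-1$, and take the word $(1,2,1,2)$. The roots $\beta_l$ have heights $1,3,2,1$. In one triangle, write $a_0,a_1,a_2$ and $c_0,c_1,c_2$ for the coordinates along the two rows, and $f,g$ for those at $1^\circ,4^\circ$. Then
\begin{align*}
\chi_1&=f-a_0-a_1+2c_0,& \chi_2&=a_1-c_0-c_1,\\
\chi_3&=2c_1-a_1-a_2,& \chi_4&=g+a_2-c_1-c_2,
\end{align*}
and indeed $f+g=\chi_1+3\chi_2+2\chi_3+\chi_4+a_0+c_0+a_2+c_2$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $\kk$ is a field. Define integers $h_s$ by
$$
\sum_sh_sz^s=(1-z^2)^{-2n}\prod_{\beta>0}(1-z^{\hgt\beta})^{-2}.
$$
Let $V_s\subset T_\kk\cap\Fc_\kk^W$ consist of the elements all of whose exponents satisfy $\deg v=s$ and $\eps(v)\in\Z_{\ge0}^{2n}$. By Propositions~\ref{prop-ineq} and~\ref{prop-count}, the lowest exponents of nonzero elements of $V_s$ lie in a set of size $h_s$. Hence $\dim V_s\le h_s$.

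On the other hand, consider the PBW monomials of $\Db_\kk$ with nonnegative powers of the $K_i,K'_i$. Exactly $h_s$ of them have degree $s$. Their images lie in $V_s$ and are linearly independent by Proposition~\ref{prop-inj}. Therefore $V_s\subset\iota(\Db_\kk)$.

Now let $f\in T_\kk\cap\Fc_\kk^W$. After multiplying by some $\iota(K^\gamma)$, we may assume that all edge degrees in $f$ are nonnegative. The function $\deg$ vanishes on the $y_c$ and on $t_i$. By Lemma~\ref{lem-series}(c), the automorphism $s_i=\Phi_l(\rho_l\Phi_l\rho_l)^{-1}\rho_l$ thus preserves degrees, and each homogeneous component of $f$ is invariant. So $f\in\sum_sV_s\subset\iota(\Db_\kk)$. Since $\iota(\Db_\kk)\subset\Lb_\kk^W\subset T_\kk\cap\Fc_\kk^W$, the theorem holds over fields.

Finally, let $\kk$ be a domain. On the span of any finite set of PBW monomials, $\iota$ is given by a finite matrix over $\A$. By Proposition~\ref{prop-inj} this matrix is injective modulo every maximal ideal. Its maximal minors therefore generate the unit ideal, and it has a left inverse over $\A$. Consequently $\iota$ is injective over $\kk$, and
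$$
\iota(\Db_{\operatorname{Frac}\kk})\cap T_\kk=\iota(\Db_\kk).
$$
The theorem for $\kk$ now follows from the theorem for $\operatorname{Frac}\kk$.
\end{proof}

\section{The universally Laurent algebra}\label{sect-L}

Let $\La_0\subset\La$ consist of the vectors that pair trivially with all mutable $e_u$, and let $R\subset T_\kk$ be spanned by the corresponding monomials. These monomials are fixed by every $[\la]$ with $\la$ in the span of the mutable vectors. Hence $R\subset\Lb_\kk$.

By Lemma~\ref{lem-form}, a vector $v$ lies in $\La_0$ exactly when $\chi_l(v)$ depends only on the color of $l$. Define
$$
\pi\colon\La_0\to P,\qquad \pi(v)(\alpha_{i_l}^\vee)=-\chi_l(v).
$$
This map is onto by Proposition~\ref{prop-count}. Steinberg's weights~\cite{Ste75} are
$$
\la_w=w^{-1}\sum_{i\,:\,w^{-1}\alpha_i<0}\omega_i,\qquad w\in W,
$$
where the $\omega_i$ are the fundamental weights. Let $z_w=X_v$ for the unique $v\in\La_0$ with $\pi(v)=\la_w$ and $\eps(v)=0$.

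\begin{theorem}\label{thm-free}
For every $\g$ and every $\kk$,
$$
\Lb_\kk=\bigcap_{w\in W}w(T_\kk)=\bigoplus_{w\in W}z_w\,\iota(\Db_\kk).
$$
In particular, $\Lb_\A\otimes_\A\kk\to\Lb_\kk$ is an isomorphism.
\end{theorem}

This is a quantum analog of the description of functions on the Grothendieck--Springer resolution, whose relevance here was pointed out in~\cite{SS17,SS19}. The proof is the usual descent argument by Demazure operators, as in equivariant $K$-theory~\cite[Section 1]{KL87}. The new input is the following proposition. Put $\Lb'=\bigcap_ww(T_\kk)$ and
$$
\partial_if=s_if+(1-X_{-t_i})^{-1}(f-s_if).
$$
Extend $\alpha_i\mapsto t_i$ to a linear map $\alpha\mapsto t_\alpha$ on $Q$. Then $\pi(t_\alpha)=\alpha$, and $t_\alpha$ is primitive when $\alpha$ is a root. Proposition~\ref{prop-refl} gives $s_iX_v=X_{\rho_lv}$ for $v\in\La_0$, whence
\begin{equation}\label{W-on-R}
wX_v=X_vX_{t_{w\pi(v)-\pi(v)}}\qquad(v\in\La_0,\ w\in W).
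\end{equation}

\begin{prop}\label{prop-Dem}
The operators $\partial_i$ preserve $\Lb'$.
\end{prop}

\begin{proof}
Let $f\in\Lb'$ and let $l$ have color $i$. By Corollary~\ref{cor-Laurent}, $h=\Phi_l^{-1}f$ lies in $T_\kk$. As $\rho_l$ is the identity modulo $\Z t_i$, we have $h-\rho_lh=(1-X_{-t_i})h_0$ with $h_0\in T_\kk$. Thus $\partial_if=s_if+\Phi_lh_0$. For each $w\in W$,
$$
(1-X_{-t_{w\alpha_i}})\,w\Phi_l(h_0)=w(f-s_if)\in T_\kk.
$$
Lemma~\ref{lem-series}(b) gives $w\Phi_l(h_0)\in T_\kk$. Hence $\Phi_lh_0\in\Lb'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-free}]
We first check that the form vanishes on $\La_0$, so that $R=\kk[\La_0]$ is commutative. Each $\iota(K^\gamma)$ is a unit of $T_\K$, hence a multiple of a monomial. Proposition~\ref{prop-ineq}, applied to it and to its inverse, shows that all $\chi_l$ vanish on its exponent. By Proposition~\ref{prop-count} these exponents exhaust $\ker\pi$. The $K^\gamma$ commute, the $t_i$ lie in the kernel of the form, and $\ker\pi$ and the $t_i$ together span $\La_0\otimes\mathbb Q$. This proves the claim.

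Put $\Delta=\prod_{\alpha>0}(1-X_{-t_\alpha})$, and consider the matrix $Z=(u(z_w))_{u,w\in W}$ over $\Z[\La_0]$. Steinberg~\cite[Section 2]{Ste75} showed that
$$
\det\bigl(e^{u\la_w}\bigr)_{u,w}=\pm\prod_{\alpha>0}\bigl(e^{\alpha/2}-e^{-\alpha/2}\bigr)^{|W|/2}.
$$
By~\eqref{W-on-R}, $\det Z$ is therefore a unit times $\Delta^{|W|/2}$. The rows $u$ and $s_\alpha u$ of $Z$ are congruent modulo $1-X_{-t_\alpha}$, and these binomials are pairwise nonassociate primes. So every cofactor of $Z$ is divisible by $\Delta^{|W|/2-1}$. By Cramer's rule there are $z_w^*\in\Z[\La_0]$ with $\sum_wu(z_w)z_w^*=\delta_{u,1}\Delta$ for all $u$. Equivalently,
\begin{equation}\label{dual}
\sum_wz_w\,u(z_w^*)=\delta_{u,1}\Delta\qquad\text{for all }u\in W.
\end{equation}

Let $\partial=\partial_{i_1}\cdots\partial_{i_N}$ for a reduced word of $w_0$. Demazure's formula~\cite{Dem74} is the identity $\partial=\sum_uu\circ\Delta^{-1}$ in the skew group ring of $W$ over $\Z[Q][\Delta^{-1}]$, and this ring acts on $\Fc_\kk$. For $f\in\Lb'$ we get from~\eqref{dual}
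$$
\sum_wz_w\,\partial(z_w^*f)=\sum_u\Bigl(\sum_wz_w\,u(z_w^*)\Bigr)u(\Delta^{-1}f)=f.
$$
Each $\partial(z_w^*f)$ is invariant and lies in $\Lb'\subset T_\kk$ by Proposition~\ref{prop-Dem}. By Theorem~\ref{thm-main} it belongs to $\iota(\Db_\kk)$. Since every $w(T_\kk)$ is a cluster torus, we obtain
$$
\Lb'\subset\sum_wz_w\,\iota(\Db_\kk)\subset\Lb_\kk\subset\Lb'.
$$
Finally, suppose that $\sum z_wx_w=0$ with all $x_w$ invariant. Applying the elements of $W$, we see that $Z$ annihilates the column $(x_w)$. As $\det Z\neq0$ in $R$, all $x_w$ vanish. So the sum is direct.
\end{proof}

\section{Several punctures and the $R$-matrix}\label{sect-R}

In this section the coefficients lie in $\K$, and we identify $\Dgt$ with its image. Grade $\Dgt$ by $Q\times Q$, giving $E_i$ the degree $(\alpha_i,0)$, $F_i$ the degree $(0,\alpha_i)$, and $K_i,K'_i$ the degree $(\alpha_i,\alpha_i)$. These are the degrees in the left and right frozen variables, and we number the frozen vertices accordingly.

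A seed for the disk with $m$ punctures and two marked points is an amalgamation of $m$ seeds $\Sigma_{y,z}$. The $i$-th right frozen vertex of each copy is glued to the $i$-th left one of the next, and becomes a mutable \emph{seam} vertex. In the tensor product of the $m$ tori, the new torus is spanned by the monomials in which glued variables have equal exponents. Let $\Lb^{(m)}$ be the universally Laurent algebra. The group $W^m$ acts on it factor by factor. Let $\Dgt^{(m)}\subset\Dgt^{\otimes m}$ be spanned by the homogeneous tensors in which the second degree of each factor equals the first degree of the next.

The quasi $R$-matrix is the unique series $\Theta=1+\sum_{\nu>0}\Theta_\nu$, with $\Theta_\nu$ of weight $\nu$ both in the $F_i\otimes1$ and in the $1\otimes E_i$, such that
$$
\Theta\,(E_i\otimes1+K'_i\otimes E_i)=(E_i\otimes1+K_i\otimes E_i)\,\Theta.
$$
Let $\Theta_a$ denote $\Theta$ placed in the factors $a$ and $a+1$. For $x\in\Dgt^{(m)}$, the conjugate $\Theta_a^{-1}x\Theta_a$ is a formal series whose homogeneous components lie in $\Dgt^{(m)}$.

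\begin{theorem}\label{thm-R}
For every $\g$ and every $m$,
$$
\bigl(\Lb^{(m)}\bigr)^{W^m}=\bigl\{x\in\Dgt^{(m)}\ \big|\ \Theta_a^{-1}x\Theta_a\in\Dgt^{(m)}\text{ for }1\le a<m\bigr\}.
$$
\end{theorem}

We use three known facts.
\begin{enumerate}
\item[(A)] An element that is Laurent in a seed and in all seeds one mutation away is universally Laurent. This is~\cite[Theorem 5.1]{BZ05}, carried over to $\mathcal X$-tori by the framing in the proof of~\cite[Proposition 4.10]{SS19}.
\item[(B)] In a suitable amalgamated seed, the half Dehn twist exchanging the punctures $a$ and $a+1$ is a sequence of mutations for which $[\la_1]\cdots[\la_s]$ is conjugation by $\Theta_a$. See~\cite[Theorem 7.1]{SS19} for type $A$ and~\cite[Section 11]{Ip18} in general.
\item[(C)] For each $i$ we have $\Theta=\Psi^{q_i}(F_i\otimes E_i)\,\Theta'$, where $\Theta'$ is a product over the positive roots $\beta\ne\alpha_i$ of power series in $F_\beta\otimes E_\beta$ with constant term $1$. This is the product formula of~\cite{KR90} for an ordering that begins with $\alpha_i$.
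\end{enumerate}

\begin{proof}
Let $x\in\Lb^{(m)}$ be invariant. Theorem~\ref{thm-main} for $\g^{\oplus m}$ gives $x\in\Dgt^{(m)}$. By (B), the series $\Theta_a^{-1}x\Theta_a$ is a Laurent polynomial. It therefore has finitely many components and lies in $\Dgt^{(m)}$.

Conversely, let $x$ belong to the right hand side. It is invariant by Theorem~\ref{thm-iota}. We check the hypothesis of (A) in the amalgamation of $m$ copies of $\Sigma_{x_1,x_2}$. At the vertices off the seams it holds because $\Dgt\subset\Lb_\K$. Let $u$ be the $i$-th vertex of the seam between the factors $a$ and $a+1$, and omit the other factors from the notation.

Write $E_i=X+E'$ and $F_i=Y+F'$, where $X$ and $Y$ are the $i$-th left and right frozen variables. Then $X_{e_u}=Y\otimes X$. Theorem~\ref{thm-iota} gives $XE'=q_i^{-2}E'X$ and $YF'=q_i^{-2}F'Y$. Since $\Psi^q(A+B)=\Psi^q(A)\Psi^q(B)$ whenever $AB=q^{-2}BA$, fact (C) yields
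$$
\Theta_a=\Psi^{q_i}(X_{e_u})\,\Xi,\qquad \Xi=\Psi^{q_i}(Y\otimes E')\,\Psi^{q_i}(F'\otimes E_i)\,\Theta'.
$$

Let $\xi$ be the linear function equal to $0$ on $e_u$, to a large integer on the vertices of the inner edges of each copy, and to $1$ on all other vertices. Each term of $E_j$ or $F_j$ either is one of the $X_{b_l}$ or has nonzero nonnegative edge degree. Hence $\xi$ is positive on every term of every $F_j\otimes E_j$, apart from $X_{e_u}$ itself. For $\beta\ne\alpha_i$, an exponent of $F_\beta\otimes E_\beta$ is a sum of exponents of elements $F_j\otimes E_j$, with at least one $j\ne i$. So $\xi$ is positive on it as well. It follows that $\Xi^{\pm1}$ involve only nonnegative $\xi$-degrees and have finitely many terms in each.

Put $y=\Theta_a^{-1}x\Theta_a$, which is a Laurent polynomial. Choose an order that refines $\xi$ and has $e_u\succ0$. Then
$$
[e_u]^{-1}x=\Xi\,y\,\Xi^{-1}.
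$$
The left side involves finitely many $\xi$-degrees, and the right side has finitely many terms in each. So $x$ is Laurent after the mutation at $u$.
\end{proof}

\section{Comparison with the rank one case}\label{sect-example}

For $\g=\mathfrak{sl}_2$ all the seeds $\Sigma_{y,z}$ coincide, and $\iota$ is the map~\eqref{rank-one}. The only row consists of the vertices $2$ and $4$, and the functions~\eqref{chi} are $v_1-v_2-v_4$ and $v_3-v_2-v_4$. On the lowest exponent of $E^aF^bK^cK'^d$ they take the values $a$ and $b$, while the edge degree is $(c,d)$. Proposition~\ref{prop-refl} gives the involution of the introduction. Theorem~\ref{thm-free} reads $\Lb_\kk=\Db_\kk\oplus z\Db_\kk$, where $z=X_1X_3$ satisfies
$$
z^2-\bigl(EF-q^{-1}K-qK'\bigr)z+KK'=0.
$$
So the universally Laurent algebra is a quadratic central extension of Faddeev's algebra, in which the Casimir element is the trace of $z$.

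\end{document}
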